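\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage{amsthm}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Span}{span}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Id}{\mathrm{Id}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{theorem}[Thm]{Theorem}
\newtheorem{lemma}[Thm]{Lemma}
\newtheorem{corollary}[Thm]{Corollary}
\newtheorem{question}{Question}

\begin{document}
\sloppy
\title[Uniqueness of Gabor series: incomplete systems and higher dimensions]{Uniqueness of Gabor series for incomplete systems and its failure in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

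\begin{abstract}
We prove that every minimal Gabor system of Gaussians in $L^2(\RR)$, complete or not, is a Markushevich basis of its closed span, and that it extends to a complete and minimal Gaussian system. In $L^2(\RR^d)$, $d\ge2$, uniqueness fails even for complete and minimal systems generated by separated sets: the orthogonal complement of the biorthogonal system can be any prescribed finite-dimensional subspace, and can be infinite-dimensional.
\end{abstract}

\maketitle

\section{Introduction}

For a set $\Lambda\subset\RR^d\times\RR^d$ consider the Gaussian Gabor system
$$
\G_\Lambda:=\{\gamma_\lambda\}_{\lambda\in\Lambda},\qquad \gamma_{(x,y)}(t):=e^{2\pi i\,y\cdot t}e^{-\pi|t-x|^2},
$$
and denote by $H_\Lambda$ its closed linear span in $L^2(\RR^d)$. If $\G_\Lambda$ is minimal, then $H_\Lambda$ contains exactly one biorthogonal system $\{g_\lambda\}_{\lambda\in\Lambda}$, and each $f\in H_\Lambda$ has a formal Gabor series
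\begin{equation}\label{series}
f\sim\sum_{\lambda\in\Lambda}(f,g_\lambda)\gamma_\lambda .
\end{equation}
These series determine the elements of $H_\Lambda$ exactly when $\{g_\lambda\}$ is complete in $H_\Lambda$. In this case $\G_\Lambda$ is called a {\it Markushevich basis} of $H_\Lambda$.

Belov \cite{B1} proved that this is so if $d=1$ and $\G_\Lambda$ is {\it complete} and minimal. His theorem is the Gabor counterpart of a theorem of Young \cite{Y} on exponentials. Baranov, Belov and Borichev extended it to complete and minimal systems of reproducing kernels in radial weighted Fock spaces \cite{BBB1}. They also showed that such a Gabor system need not be a strong Markushevich basis \cite{BBB2}. For de Branges spaces the analogue of Young's theorem may fail \cite{BB}.

We show that the completeness hypothesis in Belov's theorem can be removed, and that the hypothesis $d=1$ cannot.

\begin{theorem}\label{main}
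Every minimal system $\G_\Lambda$ in $L^2(\RR)$ is a Markushevich basis of $H_\Lambda$.
\end{theorem}

We prove this for weighted Fock spaces as well, with weights that need not be radial (Theorem \ref{fock}). This contains the main theorem of \cite{BBB1}.

Any incomplete system of exponentials on an interval is part of a complete and minimal one \cite{B2}. In \cite[Section 4]{B2} Belov asked whether the same holds in the Fock space, that is, for Gaussian Gabor systems. The answer is positive.

\begin{theorem}\label{ext}
If $\G_\Lambda$ is incomplete in $L^2(\RR)$, then there is a separated set $\Sigma$, disjoint from $\Lambda$, such that $\G_{\Lambda\cup\Sigma}$ is complete and minimal.
\end{theorem}

Thus every minimal Gaussian system on the line is part of a Gaussian Markushevich basis of $L^2(\RR)$. This also removes completeness from the bound on the defect of mixed systems obtained in \cite{BBB2}.

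\begin{corollary}\label{mixed}
Let $\G_\Lambda$ be minimal in $L^2(\RR)$, and let $\Lambda$ be the disjoint union of $\Lambda_1$ and $\Lambda_2$. Then the orthogonal complement of $\{g_\lambda\}_{\lambda\in\Lambda_1}\cup\{\gamma_\lambda\}_{\lambda\in\Lambda_2}$ in $H_\Lambda$ is at most one-dimensional.
\end{corollary}

In higher dimensions the biorthogonal system can span an almost arbitrary subspace.

\begin{theorem}\label{high}
Let $d\ge2$, let $E\subset L^2(\RR^d)$ be a closed subspace of infinite codimension, and let $0<\delta<1$. There exist a $\frac12$-separated set $\Lambda\subset\RR^{2d}$ and an operator $S$ with $\|S-\Id\|<\delta$ such that $\G_\Lambda$ is complete and minimal and
$$
\overline{\Span}\{g_\lambda\}_{\lambda\in\Lambda}=S(E^\perp).
$$
If $\dim E<\infty$, one can take $S=\Id$.
\end{theorem}

So the biorthogonal system can have any defect $0,1,\dots,\infty$. In particular, for $d\ge 2$ every $f\in L^2(\RR^d)$ has the zero series \eqref{series} with respect to some complete and minimal Gaussian system. For infinite-dimensional $E$ the operator $S$ cannot be omitted in general; see Subsection \ref{rem}. The source of this flexibility is the following approximation theorem.

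\begin{theorem}\label{univ}
Let $d\ge2$. For every closed subspace $E\subset L^2(\RR^d)$ there are finite $\frac12$-separated sets $B_j$ with $\dist(0,B_j)\to\infty$ such that the orthogonal projections onto $H_{B_j}$ converge strongly to the projection onto $E$.
\end{theorem}

Section 2 restates the problems in terms of entire functions. Section 3 treats one variable, and Section 4 treats several variables.

\textbf{Notations.} We write $U\lesssim V$ if $U\le CV$, where $C$ does not depend on the variables in question. A set is {\it $\delta$-separated} if its distinct points are at distance at least $\delta$, and {\it separated} if this holds for some $\delta>0$. The orthogonal projection onto $X$ is $P_X$, the coefficient of $t^i$ in a polynomial $u$ is $[t^i]u$, and $dm$ is Lebesgue measure.

\section{Reformulation in Fock spaces}

Let $\F=\F(\CC^d)$ be the space of entire functions in $L^2(\CC^d,e^{-\pi|z|^2}dm)$. Its reproducing kernel is $k_\lambda(z)=e^{\pi\bar\lambda\cdot z}$. The Bargmann transform maps $L^2(\RR^d)$ unitarily onto $\F$ and sends $\gamma_{(x,y)}$ to a non-zero multiple of $k_{x-iy}$; see \cite[Section 3.4]{Gro}. We therefore regard $\Lambda$ as a subset of $\CC^d$ and replace $\G_\Lambda$ by $\{k_\lambda\}_{\lambda\in\Lambda}$. Put
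$$
I(\Lambda):=\{F\in\F: F|_\Lambda=0\},\qquad K(\Lambda):=\overline{\Span}\{k_\lambda\}_{\lambda\in\Lambda}=I(\Lambda)^\perp .
$$
Biorthogonality now means that $g_\lambda(\mu)=\delta_{\lambda\mu}$ for $\lambda,\mu\in\Lambda$.

In one variable we use the same notation in the space $\F_h$ of entire functions in $L^2(\CC,e^{-h}dm)$. We assume that $h>0$ is continuous, of class $C^1$ for large $|z|$, and that
\begin{equation}\label{weight}
\log(|z|+|\nabla h(z)|)=o(h(z)),\qquad |z|\to\infty .
\end{equation}

\begin{lemma}\label{tail}
Let $\{k_\lambda\}_{\lambda\in\Lambda}$ be minimal, and let $H\in K(\Lambda)$ be orthogonal to all $g_\lambda$. Then $H$ is orthogonal to every function in the space that vanishes at all but finitely many points of $\Lambda$.
\end{lemma}

\begin{proof}
For finite $A\subset\Lambda$ we have $K(\Lambda)=K(A)+K(\Lambda\setminus A)$. Write $H=\sum_{\lambda\in A}c_\lambda k_\lambda+H'$ with $H'\in K(\Lambda\setminus A)$. Then $c_\lambda=(H,g_\lambda)=0$, so $H\perp I(\Lambda\setminus A)$.
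\end{proof}

\begin{theorem}\label{fock}
Let $h$ satisfy \eqref{weight}, and let the polynomials be dense in $\F_h$. If $I(\Lambda)\ne\{0\}$, then the functions in $\F_h$ that vanish at all but finitely many points of $\Lambda$ are dense in $\F_h$. Consequently, every minimal system of reproducing kernels in $\F_h$ is a Markushevich basis of its closed span.
\end{theorem}

The second assertion follows from Lemma \ref{tail} and the first one, applied to $\Lambda$ with one point removed. The polynomials are dense whenever $h$ is radial, and Theorem \ref{main} is the case $h(z)=\pi|z|^2+1$. The theorem of \cite{BBB1} concerns complete systems and radial $h$, with $h''$ also included under the logarithm in \eqref{weight}.

\section{Completeness of the biorthogonal system in one variable}

\subsection{Preliminary steps}
Fix $H\in\F_h$, and for $F\in\F_h$ put
$$
\mathcal CF(z):=\int_\CC\frac{F(\zeta)\overline{H(\zeta)}}{z-\zeta}\,e^{-h(\zeta)}\,dm(\zeta).
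$$
For $F,G\in\F_h$ define
\begin{equation}\label{bracket}
[F,G](z):=F(z)\,\mathcal CG(z)-G(z)\,\mathcal CF(z)=\Bigl(\frac{F(z)G-G(z)F}{z-\cdot},H\Bigr)_{\F_h}.
\end{equation}
This expression, with a polynomial $G$, and estimates like those in the next lemma appear in \cite{BBB1}.

\begin{lemma}\label{est}
The function $[F,G]$ is entire. For every polynomial $P$ the map $F\mapsto[F,P]$ is a bounded operator on $\F_h$.
\end{lemma}

\begin{proof}
The density $F\overline He^{-h}$ is continuous and integrable. So $\mathcal CF$ is continuous, and $\bar\partial\,\mathcal CF=\pi F\overline He^{-h}$ in the sense of distributions. Hence $\bar\partial[F,G]=0$, and $[F,G]$ is entire.

Put $r(z)=e^{-h(z)/10}$. By \eqref{weight}, $|\nabla h|\le e^{h/20}$ for large $|z|$. Along a segment that starts at such a point $z$ we thus have $|\nabla h|\le e^{(h(z)+1)/20}$ as long as $|h-h(z)|\le1$. It follows that $|h(\zeta)-h(z)|\lesssim1$ whenever $|\zeta-z|\le r(z)$. The mean value inequality in this disc gives
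\begin{equation}\label{point}
|F(z)|\lesssim\|F\|\,e^{3h(z)/5}.
\end{equation}
The same bound holds for $H$, so $|F\overline H|e^{-h}\lesssim\|F\|e^{h/5}$. Splitting the integral at $|\zeta-z|=r(z)$, we get
$$
|\mathcal CF(z)|\lesssim\|F\|\bigl(r(z)e^{h(z)/5}+r(z)^{-1}\bigr)\lesssim\|F\|\,e^{h(z)/10}.
$$
By \eqref{weight}, $e^{-ch}$ decays faster than any power of $|z|$ for each $c>0$. Therefore $\|P\,\mathcal CF\|_{L^2(e^{-h}dm)}\lesssim\|F\|$. Also $|P\overline H|e^{-h}\lesssim|P|e^{-2h/5}$ is bounded and integrable, so $\mathcal CP$ is bounded and $\|F\,\mathcal CP\|_{L^2(e^{-h}dm)}\lesssim\|F\|$.
\end{proof}

\subsection{Proof of Theorem \ref{fock}}
Let $H$ be orthogonal to all functions in $\F_h$ that vanish at all but finitely many points of $\Lambda$. For a complete and minimal system it suffices, as in \cite{BBB1}, to produce one function in $\F_h$ that vanishes on $\Lambda$. Here there are many such functions, and we produce a multiplier of $I(\Lambda)$ instead.

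Let $F,G\in I(\Lambda)$. For fixed $z$, the function paired with $H$ in \eqref{bracket} belongs to $\F_h$ and vanishes on $\Lambda\setminus\{z\}$. Hence
\begin{equation}\label{indep}
F\,\mathcal CG=G\,\mathcal CF,\qquad F,G\in I(\Lambda).
\end{equation}
(Identities of this kind are familiar from the theory of nearly invariant subspaces; cf.\ \cite{ABBH}.) Next, let $P$ be a polynomial, $F\in I(\Lambda)$ and $\lambda\in\Lambda$. Then
$$
[F,P](\lambda)=-P(\lambda)\Bigl(\frac{F}{\lambda-\cdot},H\Bigr)=0 .
$$
By Lemma \ref{est}, $F\mapsto[F,P]$ is a bounded operator from $I(\Lambda)$ to itself. Denote its norm by $M_P$.

Fix a non-zero $F_0\in I(\Lambda)$ and consider the meromorphic function
$$
T_P:=\frac{[F_0,P]}{F_0}=\mathcal CP-P\,\frac{\mathcal CF_0}{F_0}.
$$
By \eqref{indep}, $[F,P]=T_PF$ for {\it every} $F\in I(\Lambda)$. Hence $T_P^nF_0\in I(\Lambda)$ and $\|T_P^nF_0\|\le M_P^n\|F_0\|$ for all $n$. Apply \eqref{point}, take $n$-th roots and let $n\to\infty$. We obtain $|T_P|\le M_P$ off the zeros of $F_0$, so $T_P$ is constant.

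Since $\mathcal C(zP)=z\,\mathcal CP-(P,H)$, we have
$$
T_{zP}=zT_P-(P,H).
$$
Both $T_{zP}$ and $T_P$ are constant, so $T_P=0$ for every polynomial $P$. The same identity now gives $(P,H)=0$ for every $P$. Thus $H=0$. \qed

\subsection{Proof of Theorem \ref{ext}}
We use a limit of Fekete configurations. Such configurations were applied to sampling and interpolation in Fock spaces in \cite{AO, GHOR}; we form them inside the space of functions vanishing on $\Lambda$.

Let $\phi(z)=\pi|z|^2/2$, and let $\F^p$ be the space of entire $F$ with $\|F\|_p:=\|Fe^{-\phi}\|_{L^p}<\infty$. Thus $\F^2=\F$. We need three elementary facts.
\begin{itemize}
\item[(a)] For each $r>0$ we have $|F(z)|e^{-\phi(z)}\lesssim\int_{|\zeta-z|<r}|F|e^{-\phi}dm$.
\item[(b)] The function $|F|e^{-\phi}$ is Lipschitz with constant $\lesssim\|F\|_\infty$.
\item[(c)] If $F(a)=F(b)=0$ and $a\neq b$, then $\frac{F}{(z-a)(z-b)}$ is in $\F^2$ when $F\in\F^\infty$, and in $\F^1$ when $F\in\F^2$.
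\end{itemize}
For (a) and (b), apply the mean value inequality and Cauchy's estimate to $\zeta\mapsto F(z+\zeta)e^{-\pi\bar z\zeta-\phi(z)}$. Fact (c) holds because $(1+|z|)^{-2}\in L^2(\CC)$. For a discrete set $\Gamma$ put $Y(\Gamma)=\{F\in\F^1:F|_\Gamma=0\}$. Applying (c) with $a,b\notin\Gamma$, we get
\begin{equation}\label{dim}
\dim I(\Gamma)\le\dim Y(\Gamma)+2.
\end{equation}

{\it Step 1.} It suffices to find a separated set $\Sigma_0$, disjoint from $\Lambda$, with
\begin{equation}\label{goal}
0<\dim I(\Lambda\cup\Sigma_0)<\infty .
\end{equation}
Indeed, we can then add finitely many points, each lowering the dimension by one, until we reach a set $\Gamma$ with $I(\Gamma)=\{0\}$. If $a$ is the last point added, there is $G\in I(\Gamma\setminus\{a\})$ with $G(a)\ne0$. If $G$ vanishes to order $s$ at $\lambda\in\Gamma\setminus\{a\}$, then $(z-a)G/(z-\lambda)^s$ lies in $I(\Gamma\setminus\{\lambda\})$ and is non-zero at $\lambda$. So $\{k_\lambda\}_{\lambda\in\Gamma}$ is complete and minimal.

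If $\dim I(\Lambda)<\infty$, we take $\Sigma_0=\emptyset$. By \eqref{dim} we may assume from now on that $Y=Y(\Lambda)$ is infinite-dimensional.

{\it Step 2.} Choose linearly independent $f_1,f_2,\dots\in Y$ whose span is dense in $Y$ in the norm of $\F^1$, and put $V_n=\Span\{f_1,\dots,f_n\}$. Let $\Sigma_n=\{x_1,\dots,x_n\}$ maximize
$$
\bigl|\det\bigl(f_i(x_j)e^{-\phi(x_j)}\bigr)_{i,j\le n}\bigr|.
$$
The maximum is positive, and it is attained since $f_ie^{-\phi}\to0$ at infinity by (a). By Cramer's rule and maximality, for each $x\in\Sigma_n$ there is $\ell_x\in V_n$ with
$$
\ell_x(x)=e^{\phi(x)},\qquad \ell_x=0\ \text{ on }\ \Lambda\cup(\Sigma_n\setminus\{x\}),\qquad\|\ell_x\|_\infty=1 .
$$
By (b), there is an absolute constant $\delta>0$ such that $\Sigma_n$ is $\delta$-separated and $\dist(\Sigma_n,\Lambda)\ge\delta$. The Lagrange formula $F=\sum_{x\in\Sigma_n}F(x)e^{-\phi(x)}\ell_x$ gives
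\begin{equation}\label{samp}
\|F\|_\infty\le\sum_{x\in\Sigma_n}|F(x)|e^{-\phi(x)},\qquad F\in V_n .
\end{equation}

{\it Step 3.} Along a subsequence, the counting measures of $\Sigma_n$ converge vaguely to the counting measure of a $\delta$-separated set $\Sigma_\infty$ disjoint from $\Lambda$. By (a), the terms of \eqref{samp} with $|x|>R$ contribute $\lesssim\int_{|z|>R-\delta}|F|e^{-\phi}dm$, uniformly in $n$. Hence \eqref{samp} holds with $\Sigma_\infty$ in place of $\Sigma_n$ for all $F\in\bigcup_nV_n$. By (a) again, both sides are continuous on $\F^1$, so this inequality holds for all $F\in Y$. Thus $Y(\Lambda\cup\Sigma_\infty)=\{0\}$. It follows that $\Sigma_\infty$ is infinite and that $\dim I(\Lambda\cup\Sigma_\infty)\le2$.

Take distinct points $a,b,c\in\Sigma_\infty$, and points $c_n\in\Sigma_n$ tending to $c$ along our subsequence. The corresponding functions $\ell_{c_n}$ have a locally uniform limit point $\ell\in\F^\infty$. It satisfies $\ell(c)\ne0$ and vanishes on $\Lambda\cup(\Sigma_\infty\setminus\{c\})$. By (c), $\frac{\ell}{(z-a)(z-b)}\in\F$. So $\Sigma_0=\Sigma_\infty\setminus\{a,b,c\}$ satisfies \eqref{goal}. \qed

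\begin{proof}[Proof of Corollary \ref{mixed}]
For complete and minimal systems this is \cite[Theorem 1.2]{BBB2}. If $\G_\Lambda$ is incomplete, take $\Sigma$ from Theorem \ref{ext}, and let $\{\tilde g_\lambda\}$ be biorthogonal to $\G_{\Lambda\cup\Sigma}$. The projection of $\tilde g_\lambda$ onto $H_\Lambda$ equals $g_\lambda$ for $\lambda\in\Lambda$ and $0$ for $\lambda\in\Sigma$. Hence the complement in question is orthogonal to $\{\tilde g_\lambda\}_{\lambda\in\Lambda_1\cup\Sigma}\cup\{\gamma_\lambda\}_{\lambda\in\Lambda_2}$, and the cited theorem applies.
\end{proof}

\section{Incompleteness of the biorthogonal system in several variables}

\subsection{Preliminary steps}
In this section $d\ge2$. For closed subspaces of $\F$ we write $X_j\to X$ if $P_{X_j}\to P_X$ strongly. This convergence is metrizable. If $v$ is not orthogonal to $X$, then $P_{X\cap v^\perp}$ is $P_X$ minus the projection onto $\CC P_Xv$. Therefore
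\begin{equation}\label{cut}
X_j\to X,\quad v\not\perp X\quad\Longrightarrow\quad X_j\cap v^\perp\to X\cap v^\perp .
\end{equation}

Call a sequence of finite sets $B_j\subset\CC^d$ {\it admissible} if each $B_j$ is $\frac12$-separated and $\dist(0,B_j)\to\infty$; empty sets are allowed. Let $\A$ be the class of limits of $I(B_j)$ along admissible sequences. By a diagonal argument, $\A$ is closed under limits. Theorem \ref{univ} states that $\A$ contains all closed subspaces of $\F$.

\begin{lemma}\label{add}
If $X\in\A$, the sequence $(A_j)$ is admissible, and $X\cap I(A_j)\to Y$, then $Y\in\A$.
\end{lemma}

\begin{proof}
Let $I(B_n)\to X$, where $(B_n)$ is admissible. Replace $A_j$ by a minimal subset that gives the same space $X\cap I(A_j)$. Then \eqref{cut} applies successively to the kernels $k_a$, $a\in A_j$, and shows that $I(B_n\cup A_j)\to X\cap I(A_j)$ as $n\to\infty$. If $n(j)$ grows fast enough, the sequence $B_{n(j)}\cup A_j$ is admissible and $I(B_{n(j)}\cup A_j)\to Y$.
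\end{proof}

Let $\PP_M$ be the space of polynomials of total degree at most $M$, and let $Q_N$ be the space of polynomials of degree at most $N$ in each variable.

\begin{lemma}\label{box}
$Q_N\in\A$ for every $N$.
\end{lemma}

\begin{proof}
We begin in $\F(\CC)$, with the orthonormal basis $e_j=(\pi^j/j!)^{1/2}z^j$. Let
$$
O_n=\{z\in\CC:z^n=\rho^n\},\qquad\text{where }\rho>0,\quad(\pi\rho^2)^n=n!\,n^{N+1/2}.
$$
The discrete Fourier transform shows that $K(O_n)$ is spanned by the orthogonal vectors
$$
v_r=\sum_{l\ge0}a_{r+ln}e_{r+ln},\quad 0\le r<n,\qquad a_j=\Bigl(\frac{(\pi\rho^2)^j}{j!}\Bigr)^{1/2}.
$$
For fixed $r$, as $n\to\infty$,
$$
\frac{a_{r+n}^2}{a_r^2}\sim r!\,n^{N+1/2-r},\qquad \sup_{j\ge n}\frac{a_{j+n}^2}{a_j^2}=n^{N+1/2}\binom{2n}{n}^{-1}\to0 .
$$
So $\|P_{K(O_n)}e_r\|=a_r/\|v_r\|$ tends to $0$ if $r\le N$ and to $1$ if $r>N$. Hence $I(O_n)\to\Span\{e_0,\dots,e_N\}$.

Let $Z_n\subset\CC^d$ be the union of the hyperplanes $\{z_i=b\}$, where $1\le i\le d$ and $b\in O_n$. Then $I(Z_n)=I(O_n)^{\otimes d}\to Q_N$. It remains to check that $I(Z_n)\in\A$.

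Let $\Pi$ be one of these hyperplanes. Denote by $\Pi_R$ the set of its points whose $d-1$ free coordinates all lie in $\frac12(\mathbb Z+i\mathbb Z)$ and exceed $R$ in modulus. By Jensen's formula, an entire function of one variable that is $O(e^{\pi|z|^2/2})$ and vanishes at all but finitely many points of this lattice is zero. Applying this one variable at a time, we get $K(\Pi_R)=K(\Pi)$ for every $R$.

The sum of the spaces $K(\Pi)$ is dense in $K(Z_n)$. Hence any finite family of vectors in $K(Z_n)$ can be approximated from $K(B)$, where $B$ is a union of finite subsets of the sets $\Pi_R$. Treat the hyperplanes one after another, starting with an arbitrarily large $R$, and each time take $R$ greater by $1$ than the norms of all points chosen earlier. Then $B$ is $\frac12$-separated and arbitrarily far from the origin. Since $K(B)\subset K(Z_n)$, this proves that $I(Z_n)\in\A$.
\end{proof}

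\begin{lemma}\label{trunc}
Let $X\in\A$ be a finite-dimensional space of polynomials, let $\Phi:\CC^l\to\CC^d$ be a proper polynomial map, and let $D\ge0$. Then $\{f\in X:\deg(f\circ\Phi)\le D\}\in\A$.
\end{lemma}

\begin{proof}
Suppose that the largest degree $D'$ of $f\circ\Phi$, $f\in X$, exceeds $D$. For a suitable $b\in\CC^l\setminus\{0\}$ the functional
$$
\tau(f)=\lim_{j\to\infty}j^{-D'}f(\Phi(jb))
$$
is non-zero on $X$. Then $X\cap I(\{\Phi(jb)\})\to\ker\tau$, so $\ker\tau\in\A$ by Lemma \ref{add}. This proper subspace of $X$ contains every $f\in X$ with $\deg(f\circ\Phi)\le D$. We conclude by induction on $\dim X$.
\end{proof}

The next lemma is the main step. It realizes an arbitrary linear condition on polynomials as a relation of Cayley--Bacharach type, forced by vanishing at distant points.

\begin{lemma}\label{hyper}
Let $M\ge1$, and let $\psi$ be a non-zero linear functional on $\PP_M$. Then $\ker\psi\in\A$.
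\end{lemma}

\begin{proof}
Put $L=M+1$, $\kappa=ML^{d-1}$, and define $\Phi:\CC^2\to\CC^d$ and $\Psi:\CC^d\to\CC^2$ by
$$
\Phi(z,w)=(z,\,w+z^L,\,z^{L^2},\dots,z^{L^{d-1}}),\qquad\Psi(z_1,\dots,z_d)=(z_1,\,z_2-z_1^L).
$$
Then $\Psi\circ\Phi=\mathrm{id}$, so $\Phi$ is proper. For $f\in\PP_M$ we have $\deg(f\circ\Phi)\le\kappa$. Distinct monomials in $\PP_M$ become distinct powers of $t$ on the curve $\Phi(t,0)$. Hence there are numbers $c_i$, not all zero, such that
\begin{equation}\label{psi}
\psi(f)=\sum_{i=0}^\kappa c_i\,[t^i]f(\Phi(t,0)),\qquad f\in\PP_M .
\end{equation}
We use this formula to extend $\psi$ to all polynomials. Set
$$
n=\kappa+2,\qquad D=2n-3,\qquad q=n^2-1,\qquad r(t)=\sum_{i=0}^\kappa c_it^{q-i}.
$$
Choose $N$ so that $Q_N$ contains $\PP_M$ and all $G\circ\Psi$ with $\deg G\le D$. By Lemmas \ref{box} and \ref{trunc},
$$
X:=\{f\in Q_N:\deg(f\circ\Phi)\le D\}\in\A .
$$

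We shall use a gap in the set of numbers $i+nj$, where $i,j\ge0$ are integers and $i+j\le D$.
\begin{itemize}
\item[(i)] This set does not contain $q$. Indeed, $i+nj=q$ forces $j\le n-1$, whence $i+j=q-(n-1)j\ge2n-2$.
\item[(ii)] It contains all other integers from $0$ to $q+\kappa=n^2+n-3$. Indeed, write such an integer as $i+nj$ with $0\le i<n$. Either $i,j\le n-1$ and they are not both equal to $n-1$, or $j=n$ and $i\le n-3$.
\end{itemize}

For $\eps,\eta>0$ put
$$
\beta=1-\eta r,\qquad B=\{\Phi(t,\eps t^n):\beta(t)=0\},\qquad Y_{\eps,\eta}=X\cap I(B).
$$
Let $r$ have degree $\nu$ and leading coefficient $c$. As $\eta\to0$, the zeros of $\beta$ are asymptotic to the $\nu$-th roots of $(c\eta)^{-1}$. So for small $\eta$ they are simple, far from the origin and far from one another. They are also the first coordinates of the points of $B$. We consider only such $\eta$.

{\it Step 1: $\psi=0$ on $Y_{\eps,\eta}$.} Let $f\in Y_{\eps,\eta}$ and $u(t)=f(\Phi(t,\eps t^n))$. Then $u=p\beta$ for a polynomial $p$, and
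$$
\deg p\le nD-(q-\kappa)=n^2-2n-1<q .
$$
By (i),
$$
0=[t^q]u=-\eta\,[t^q](rp)=-\eta\sum_{i=0}^\kappa c_i\,[t^i]p .
$$
Since $q-\kappa>\kappa$ and $n>\kappa$, we have $p\equiv u\equiv f(\Phi(t,0))$ modulo $t^{\kappa+1}$. Thus $\psi(f)=0$.

{\it Step 2: approximation.} Let $f\in\PP_M$ and $\psi(f)=0$. Write
$$
f(\Phi(z,w))=p(z)+w\,s(z,w),\qquad\deg p\le\kappa,\quad\deg s\le\kappa-1 .
$$
Then $\deg(rp)\le q+\kappa$ and $[t^q](rp)=\psi(f)=0$. By (ii), there is a polynomial $G_\eps(z,w)$ of degree at most $D$, independent of $\eta$, with $G_\eps(t,\eps t^n)=r(t)p(t)$. Put
$$
f_{\eps,\eta}=f-(\eps z^ns+\eta G_\eps)\circ\Psi .
$$
Since $\deg(z^ns)\le n+\kappa-1=D$, we have $f_{\eps,\eta}\in X$. Moreover,
$$
f_{\eps,\eta}\circ\Phi=p+(w-\eps z^n)s-\eta G_\eps ,
$$
and this equals $p(t)\beta(t)$ at the point $(t,\eps t^n)$. Hence $f_{\eps,\eta}\in Y_{\eps,\eta}$.

{\it Step 3: the limit.} Take $\eps_j\to0$, and then $\eta_j\to0$ so fast that $f_{\eps_j,\eta_j}\to f$ for each $f$ in a basis of $\PP_M\cap\ker\psi$. The corresponding sets $B$ form an admissible sequence. Since $\dim X<\infty$, a subsequence of $Y_{\eps_j,\eta_j}$ converges to some $Y\subset X$, and $Y\in\A$ by Lemma \ref{add}. By Steps 1 and 2,
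$$
Y\cap\PP_M=\PP_M\cap\ker\psi .
$$
This space belongs to $\A$ by Lemma \ref{trunc}, applied to the identity map.
\end{proof}

\subsection{Proof of Theorem \ref{univ}}
Let $v\in\F\setminus\{0\}$. By Lemma \ref{hyper}, $\PP_M\cap v^\perp\in\A$ for large $M$. Since $\PP_M\to\F$, \eqref{cut} shows that $v^\perp\in\A$.

Now let $I(B_j)\to X$ along an admissible sequence, and let $v\not\perp X$. By \eqref{cut}, $v^\perp\cap I(B_j)\to v^\perp\cap X$. So $v^\perp\cap X\in\A$ by Lemma \ref{add}. Starting from $\F=I(\emptyset)$, we see that $\A$ contains all closed subspaces of finite codimension. Every closed subspace is a limit of such subspaces. \qed

\subsection{Proof of Theorem \ref{high}}
A {\it configuration} $(A,\{g_\lambda\},\N)$ consists of a finite $\frac12$-separated set $A$, an infinite-dimensional closed subspace $\N\subset\F$, and functions $g_\lambda\in\N$ with $g_\lambda(\mu)=\delta_{\lambda\mu}$ for $\lambda,\mu\in A$.

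\begin{lemma}\label{step}
Let $(A,\{g_\lambda\},\N)$ be a configuration, $u\in\F$, $f\in\N$ and $0<\eps<1$. There are an operator $U$ with $\|U-\Id\|<\eps$ and a configuration $(A',\{g'_\lambda\},U\N)$ such that $A'\supset A$ and
$$
\|g'_\lambda-g_\lambda\|<\eps\ \ (\lambda\in A),\qquad\dist(u,K(A'))<\eps,\qquad\dist\bigl(Uf,\Span\{g'_\lambda\}_{\lambda\in A'}\bigr)<\eps .
$$
If $\dim\N^\perp<\infty$, then $U=\Id$.
\end{lemma}

\begin{proof}
If $\dim\N^\perp<\infty$, let $e_1,\dots,e_l$ be a basis of $\N^\perp$. Otherwise put $l=0$. Define
$$
R:\F\to\CC^A\times\CC^l,\qquad RF=\bigl(F|_A,\,(F,e_1),\dots,(F,e_l)\bigr).
$$
Since $g_\lambda\perp e_i$, the vectors $k_\lambda$, $\lambda\in A$, and $e_1,\dots,e_l$ are linearly independent. So $R$ is onto. Choose $w_1,\dots,w_l\in I(A)$ with $(w_i,e_{i'})=\delta_{ii'}$, and orthonormal vectors $y_1,\dots,y_l\in\ker R\cap u^\perp$. Put
$$
V=\Span\{g_\lambda\},\qquad W=\Span\{w_i+Ty_i\},\qquad X=V+W .
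$$
As $T\to\infty$ we have $W\to\Span\{y_i\}$, so we can fix $T$ with $\|P_Wu\|<\eps$. The map $R|_X$ is a bijection onto $\CC^A\times\CC^l$, and $X\cap I(A)=W$.

By Theorem \ref{univ}, $I(B_j)\to X$ for an admissible sequence $(B_j)$. The maps $R_j=RP_{I(B_j)}|_X$ converge to $R|_X$, so they are bijective for large $j$. For $\lambda\in A$ put
$$
g'_\lambda=P_{I(B_j)}R_j^{-1}Rg_\lambda .
$$
Then $g'_\lambda\in I(B_j)$, $Rg'_\lambda=Rg_\lambda$, and $g'_\lambda\to g_\lambda$ as $j\to\infty$. By \eqref{cut}, $I(A\cup B_j)\to W$, and hence $\dist(u,K(A\cup B_j))\to\|P_Wu\|$. Fix $j$ so large that:
\begin{itemize}
\item $B=B_j$ is non-empty and disjoint from $A$, and $A'=A\cup B$ is $\frac12$-separated;
\item the first two required inequalities hold;
\item the linear map $g_\lambda\mapsto g'_\lambda-g_\lambda$ on $V$ has norm less than $\eps/2$.
\end{itemize}

For $b\in B$ take a polynomial equal to $1$ at $b$ and to $0$ on $B\setminus\{b\}$, and subtract from it an element of $I(B)$ with the same image under $R$. We get $g'_b\in\ker R$ with $g'_b(\mu)=\delta_{b\mu}$ for $\mu\in A'$. If $\dim\N^\perp<\infty$, then all $g'_\mu$, $\mu\in A'$, lie in $\N$, and we take $U=\Id$.

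If $\dim\N^\perp=\infty$, choose orthonormal vectors $x_b\in\N\ominus V$, $b\in B$. Define $U$ by $Ug_\lambda=g'_\lambda$, $Ux_b=x_b+\theta g'_b$, and $U=\Id$ on the orthogonal complement of all $g_\lambda$ and $x_b$. For small $\theta>0$ we have $\|U-\Id\|<\eps$, and the matrix $(x_b(b')+\theta\delta_{bb'})_{b,b'\in B}$ is invertible. So functions from $U\N$ take arbitrary values on $B$. As $g'_\lambda\in U\N\cap I(B)$ for $\lambda\in A$, they take arbitrary values on $A'$. We replace each $g'_b$, $b\in B$, by a function from $U\N$ with the same values on $A'$.

In both cases we now have a configuration, and it remains to arrange the third inequality. Fix $b\in B$ and $f'\in U\N$ with $\|f'-Uf\|<\eps$ and $f'(b)\neq0$. The function $f''=f'-\sum_{\mu\in A'}f'(\mu)g'_\mu$ lies in $U\N\cap I(A')$. Replacing $g'_b$ by $g'_b+f''/f'(b)$, we still have a configuration, and now $f'\in\Span\{g'_\mu\}$.
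\end{proof}

Identify $E$ with its Bargmann transform. Let $(u_j)$ be dense in $\F$, and let $(f_j)$ be dense in $\N_0=E^\perp$. Start with $A_0=\emptyset$ and $S_0=\Id$. At step $j\ge1$ apply Lemma \ref{step} with $u=u_j$, $f=S_{j-1}f_j$ and $\eps=\eps_j$, and put $S_j=US_{j-1}$. This gives a configuration $(A_j,\{g^{(j)}_\lambda\},S_j\N_0)$ and coefficients $c_{j,\mu}$ with
\begin{equation}\label{approx}
\Bigl\|S_jf_j-\sum_{\mu\in A_j}c_{j,\mu}g_\mu^{(j)}\Bigr\|<\eps_j .
\end{equation}
Here $\eps_j$ is chosen at the beginning of step $j$ so that
$$
\eps_j\Bigl(1+\sum_{i<j}\Bigl(\|f_i\|+\sum_{\mu\in A_i}|c_{i,\mu}|\Bigr)\Bigr)\le2^{-j-1}\delta .
$$
Then $S_j$ converges in norm to an operator $S$ with $\|S-\Id\|\le e^{\delta/2}-1<\delta$. If $\dim E<\infty$, then $S=\Id$.

The set $\Lambda=\bigcup_jA_j$ is $\frac12$-separated. Since $\dist(u_j,K(\Lambda))\to0$, the system $\{k_\lambda\}_{\lambda\in\Lambda}$ is complete. The limits $g_\lambda=\lim_jg^{(j)}_\lambda$ exist and satisfy $g_\lambda(\mu)=\delta_{\lambda\mu}$ on $\Lambda$. So the system is minimal, and $\{g_\lambda\}$ is its biorthogonal system.

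As $S_j^{-1}g_\lambda^{(j)}\in\N_0$, we have $g_\lambda\in S\N_0$. On the other hand, \eqref{approx} and the choice of $\eps_i$ for $i>j$ give
$$
\Bigl\|Sf_j-\sum_{\mu\in A_j}c_{j,\mu}g_\mu\Bigr\|\lesssim2^{-j}.
$$
Hence the closed span of $\{g_\lambda\}$ is $S\N_0$. \qed

\subsection{Concluding remarks}\label{rem}

1. For infinite-dimensional $E$ one cannot always take $S=\Id$ in Theorem \ref{high}. Suppose that the system biorthogonal to a complete and minimal system $\{k_\lambda\}$ lies in $I(\{z_d=0\})$. Then $\lambda_d\ne0$ for $\lambda\in\Lambda$. The function $\lambda_dg_\lambda/z_d$ belongs to $\F$ and coincides with $g_\lambda$ on $\Lambda$. By completeness $(z_d-\lambda_d)g_\lambda=0$, which is impossible.

\medskip

2. The proof of Theorem \ref{high} uses $d\ge2$ only through Theorem \ref{univ}. In view of Belov's theorem, Theorem \ref{univ} is therefore false for $d=1$.

\medskip

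3. The proof of Theorem \ref{ext} depends on division by linear factors, and we do not know the answer to the following question.

\begin{question}
Is every minimal Gaussian Gabor system in $L^2(\RR^d)$, $d\ge2$, contained in a complete and minimal one?
\end{question}

\begin{thebibliography}{99}

\bibitem{ABBH} A. Aleman, A. Baranov, Yu. Belov, H. Hedenmalm, {\it Backward shift and nearly invariant subspaces of Fock-type spaces}, Int. Math. Res. Not. (2022); arXiv:2007.06107.

\bibitem{AO} Y. Ameur, J. Ortega-Cerd\`a, {\it Beurling--Landau densities of weighted Fekete sets and correlation kernel estimates}, J. Funct. Anal. {\bf 263} (2012); arXiv:1110.0284.

\bibitem{BB} A. Baranov, Yu. Belov, {\it Systems of reproducing kernels and their biorthogonal: completeness or incompleteness?}, Int. Math. Res. Not. (2011); arXiv:1005.1197.

\bibitem{BBB1} A. Baranov, Yu. Belov, A. Borichev, {\it The Young type theorem in weighted Fock spaces}, Bull. Lond. Math. Soc. {\bf 50} (2018); arXiv:1705.05778.

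\bibitem{BBB2} A. Baranov, Yu. Belov, A. Borichev, {\it Summability properties of Gabor expansions}, J. Funct. Anal. {\bf 274} (2018); arXiv:1706.05685.

\bibitem{B1} Yu. Belov, {\it Uniqueness of Gabor series}, Appl. Comput. Harmon. Anal. {\bf 39} (2015); arXiv:1409.5231.

\bibitem{B2} Yu. Belov, {\it Complementability of exponential systems}, C. R. Math. Acad. Sci. Paris {\bf 353} (2015); arXiv:1409.3968.

\bibitem{Gro} K. Gr\"ochenig, {\it Foundations of Time-Frequency Analysis}, Birkh\"auser, Boston, 2001.

\bibitem{GHOR} K. Gr\"ochenig, A. Haimi, J. Ortega-Cerd\`a, J. L. Romero, {\it Strict density inequalities for sampling and interpolation in weighted spaces of holomorphic functions}, J. Funct. Anal. {\bf 277} (2019); arXiv:1808.02703.

\bibitem{Y} R. M. Young, {\it On complete biorthogonal systems}, Proc. Amer. Math. Soc. {\bf 83} (1981), 537--540.

\end{thebibliography}

\end{document}
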